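\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\newenvironment{proofofclaim}{\par\noindent\underline{Proof of claim:} }{\hfill$\blacktriangle$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exact chaos beyond Peano continua}
\author{Claude}
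\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karasov\'a and Vejnar showed that each Peano continuum carries an exact map with dense periodic points. We determine what remains of this theorem without compactness: a connected, locally connected, completely metrizable space carries such a map if and only if it is either compact, or nowhere locally compact with all nonempty open sets of the same weight. Mixing maps with dense periodic points exist on all noncompact path connected separable metrizable spaces. We also construct exact Devaney chaotic maps on many continua that are not locally connected, and we characterize the smooth fans that have one. Finally, the arcwise connected curves in $\R^3$ that admit an exact map form a non-Borel set.
\end{abstract}

\section{Introduction}

We consider a metrizable space $X$ and ask whether it has a chaotic continuous self-map. The notion of chaos we aim at is \emph{exact Devaney chaos} \cite{KM}: periodic points are dense, and each nonempty open set is sent onto $X$ by some iterate. We first recall what is known for several classes of spaces.

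The picture is most complete for Peano continua. A construction of Agronsky and Ceder \cite{AC} gives exact maps on the finite-dimensional ones, and \v{S}pitalsk\'y \cite{Sp} studied the entropy of exact Devaney chaotic maps on totally regular continua. Karasov\'a and Vejnar \cite{KV} then obtained exact Devaney chaotic maps on all Peano continua. More recently, Karasov\'a, Kowalewski and Oprocha found mixing maps that are not exact on all nondegenerate Peano continua \cite{KKO1}. They also proved that exactness is typical among chain transitive maps on a class containing manifolds and graphs \cite{KKO2}.

For noncompact spaces, the classical results use additional structure. Noncompact manifolds are treated in \cite{AP}, and infinite-dimensional separable Banach spaces carry transitive linear operators \cite{An,BG,BP}.

Arcwise connected continua that are not locally connected are singled out in \cite{KV} as a harder case. Results are available for particular spaces; for example, the Lelek fan has transitive and even weakly mixing homeomorphisms \cite{BEK,Op}. On the other hand, the Warsaw circle has a mixing map but no exact one (see the introduction of \cite{KKO1}).

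We extend the theorem of Karasov\'a and Vejnar in both of these directions. Call $X$ \emph{magnifiable} if for each nonempty open $U\subseteq X$ there is a continuous $g:X\to X$ with $g(U)=X$. This is an obvious necessary condition for the existence of an exact map. Our first result removes compactness and shows that no other obstacle appears.

\begin{thmx}[see Theorem \ref{t:lc}]\label{A}
Let $X$ be a nondegenerate, connected, locally path connected metrizable space that is completely metrizable or $\sigma$-compact. The following are equivalent:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $X$ admits an exact Devaney chaotic map,
\item $X$ admits an exact map,
\item $X$ is magnifiable,
\item either $X$ is compact, or $X$ is nowhere locally compact and all its nonempty open subsets have the same weight.
\end{enumerate}
\end{thmx}

The compact case is the theorem of \cite{KV}. In particular, \emph{a connected, locally connected Polish space admits an exact Devaney chaotic map if and only if it is compact or nowhere locally compact}. The hypothesis of completeness or $\sigma$-compactness cannot be omitted.

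For the Polish spaces excluded by (iv) one can still ask for mixing. Here neither completeness nor local connectedness plays a role.

\begin{thmx}[see Theorem \ref{t:mix}]\label{B}
Every noncompact path connected separable metrizable space admits a mixing Devaney chaotic map.
\end{thmx}

Next we keep compactness and give up local connectedness. Peano continua are the continuous images of the interval, and we pass to the continuous images of the Cantor fan. These are the \emph{uniformly pathwise connected} continua of Kuperberg \cite{Ku}. They include all contractible continua, and thus all smooth fans. In Section \ref{s:fan} we introduce a nondegeneracy condition on the map from the Cantor fan; maps satisfying it are called \emph{thick sweeps}.

\begin{thmx}[see Theorem \ref{t:thick}, Proposition \ref{p:ex} and Corollary \ref{c:fan}]\label{C}
Every continuum with a thick sweep admits an exact Devaney chaotic map, and the converse holds for continua containing a free Cantor fan. In particular, such a map exists on
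\begin{itemize}[noitemsep]
\item every uniformly pathwise connected continuum whose subcontinua with nonempty interior have a common point,
\item the cone and the suspension over every nondegenerate indecomposable continuum.
\end{itemize}
A uniformly pathwise connected fan admits an exact Devaney chaotic map if and only if it is locally connected or has no free arc.
\end{thmx}

In view of Theorems \ref{A} and \ref{C}, one might expect every magnifiable arcwise connected continuum to have an exact map. This is false, and no Borel condition can repair it.

\begin{thmx}[see Lemma \ref{l:XK} and Theorem \ref{t:borel}]\label{D}
There is a magnifiable, uniformly pathwise connected, one-dimensional continuum in $\R^3$ with no exact map. The continua in $\R^3$ admitting an exact map form a complete analytic set, and so do those admitting an exact Devaney chaotic map. Neither property has a Borel description even among magnifiable, uniformly pathwise connected, one-dimensional continua.
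\end{thmx}

Several ingredients come from earlier work. The use of maps that are locally constant on a dense open set is taken from \cite{KV}. So is the scheme, developed there from \cite{AC}, of stretching each member of a fine cover over a member of a coarser one while closing up periodic orbits. Factoring a map through an interval is the method of \cite{KKO1}, and mapping a continuum to the Cantor fan by means of components of open sets goes back to Bellamy \cite{Be}. What we add is that all the stretching is done on closed zero-dimensional sets, on which the map is never changed again. Passing to the limit then needs no compactness, and no partitions into Peano continua are required.

We leave the following open.

\begin{question}
Does every uniformly pathwise connected continuum admit a mixing Devaney chaotic map? Which fans that are not uniformly pathwise connected admit an exact map?
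\end{question}

\section{Preliminaries}

All spaces are metrizable and all maps are continuous. We write $I=[0,1]$ and $C=\{0,1\}^{\N}$, and $B(x,r)$ stands for an open ball. A \emph{continuum} is a nonempty compact connected space; it may be a single point. A space is \emph{nowhere locally compact} if all its compact subsets have empty interior. It is \emph{weight homogeneous} if all its nonempty open subsets have the same weight. Weight equals density for metrizable spaces.

A family of sets is \emph{discrete} if each point has a neighborhood meeting at most one member. We use paracompactness, and also collectionwise normality: the members of a discrete family of closed sets have open neighborhoods that form a discrete family \cite[Section 5.1]{En}. We use Tietze's theorem in the following form. If $L\le H$ are real maps on $X$, then a real map on a closed subset that lies between $L$ and $H$ has an extension over $X$ lying between $L$ and $H$ (extend and truncate).

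\begin{lemma}\label{l:semiopen}
For each nonempty compact space $K$ there is a surjective map $q:C\to K$ such that images of nonempty open sets have nonempty interior.
\end{lemma}

\begin{proof}
Take a surjective map $q_0:C\to K$ and, by Zorn's lemma, a minimal closed $M\subseteq C$ with $q_0(M)=K$. If $O$ is nonempty and open in $M$, then $q_0(O)$ contains the nonempty open set $K\setminus q_0(M\setminus O)$. Now compose $q_0$ with the projection $M\times C\to M$, and note that $M\times C$ is homeomorphic to $C$.
\end{proof}

\subsection{Locally path connected spaces}

A locally connected, completely metrizable space is locally path connected \cite[6.3.11]{En}. Let $X$ be nondegenerate, connected and locally path connected. Then each nonempty open subset of $X$ contains an arc. We distinguish three types of such spaces, and attach an ultrametrizable space $P$ to each type.
\begin{enumerate}[label=(\Roman*)]
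\item $X$ is compact; $P=C$.
\item $X$ is $\sigma$-compact and nowhere locally compact; $P=\N\times C$.
\item $X$ is completely metrizable, nowhere locally compact and weight homogeneous of weight $\lambda$; $P=\lambda^{\N}$, where $\lambda$ is discrete.
\end{enumerate}
The next lemma is classical in substance; for type (III) compare \cite{St}.

\begin{lemma}\label{l:P}
Let $X$ be of type (I), (II) or (III). Every nonempty closed subset of $X$ is a continuous image of $P$. Every nonempty open subset of $X$ contains a copy of $P$ that is closed and nowhere dense in $X$.
\end{lemma}

\begin{proof}
A closed copy of $P$ contains no arc, so it is automatically nowhere dense.

For types (I) and (II), the first assertion holds because nonempty compact spaces are images of $C$. Let $V$ be nonempty and open. It contains an arc, hence a Cantor set, which settles type (I). If $X$ is nowhere locally compact, then $V$ contains a noncompact closed subset of $X$. Thus $V$ contains an infinite closed discrete subset of $X$, and therefore a discrete sequence $V_1,V_2,\dots$ of nonempty open sets. Choosing a Cantor set in each $V_n$ settles type (II).

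For type (III), fix a complete metric. Given a nonempty closed set $F_\emptyset$, write recursively each $F_s$, $s\in\lambda^n$, as a union of nonempty closed sets $F_{s\alpha}$, $\alpha<\lambda$, of diameter at most $2^{-n}$; repetitions are allowed. Sending $p\in\lambda^{\N}$ to the point of $\bigcap_n F_{p|n}$ gives a map onto $F_\emptyset$.

We claim that $V$ contains a closed discrete subset of $X$ of cardinality $\lambda$. This was shown above for $\lambda=\aleph_0$, so let $\lambda$ be uncountable. Let $\lambda_n$ be the cardinality of a maximal $1/n$-separated subset of $V$. These subsets have dense union in $V$, so $\sup_n\lambda_n=\lambda$. If some $\lambda_n$ equals $\lambda$, we are done. Otherwise the same argument applied to $V_n$ gives a separated subset of $V_n$ of cardinality greater than $\lambda_n$, and we take the union of these subsets.

Hence each nonempty open set contains the closures of $\lambda$ arbitrarily small nonempty open sets that form a discrete family in $X$. Iterating, we get discrete families $\{G_s;\,s\in\lambda^n\}$, $n\ge 1$, of nonempty open sets of diameter less than $2^{-n}$, with $\cl{G_s}\subseteq V$ and $\cl{G_{s\alpha}}\subseteq G_s$. The set $\bigcap_n\bigcup_{s\in\lambda^n}\cl{G_s}$ is closed, and by completeness it is homeomorphic to $\lambda^{\N}$.
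\end{proof}

\subsection{Dynamical systems}

Let $f:X\to X$ be a map, and let $U,V$ range over nonempty open sets. The map $f$ is \emph{transitive} if $f^n(U)$ always meets $V$ for some $n\geq 1$, and \emph{mixing} if this happens for all large $n$. It is \emph{exact} if for each $U$ we have $f^n(U)=X$ for some $n\geq 1$, and hence for all large $n$. A transitive map with dense periodic points is \emph{Devaney chaotic}. A continuous image of an arc is locally connected, which gives the following observation.
\begin{equation}\label{e:arc}
\parbox{0.85\textwidth}{If an iterate of an exact map of $X$ sends a nonempty open set into an arc or a point, then $X$ is a Peano continuum.}
\end{equation}

We also iterate partial maps $h:A\to X$ with $A\subseteq X$. We put $h^0=\mathrm{id}_X$, and $h^k(x)$ is defined when $x,h(x),\dots,h^{k-1}(x)$ all lie in $A$. The set $h^k(U)$ consists of those values $h^k(x)$, $x\in U$, that are defined. The statements ``$h^k(U)=X$'' and ``$x$ is periodic with least period $k$'' pass from $h$ to every extension of $h$.

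\subsection{The class $\LC$}

As in \cite{KV}, $\LC(X,Y)$ is the set of maps $X\to Y$ that are locally constant on some dense open set, and $\LC(X)=\LC(X,X)$. We need a variant of the Kuratowski--Dugundji extension theorem for this class.

\begin{lemma}\label{l:ext}
Let $X$ be locally connected, let $Y$ be connected and locally path connected, and let $y\in Y$. Let $B$ be a nonempty, closed, nowhere dense, ultrametrizable subset of $X$, and let $V\supseteq B$ be open. Then each map $g:B\to Y$ extends to some $G\in\LC(X,Y)$ that equals $y$ outside $V$.
\end{lemma}

\begin{proof}
Fix metrics $d$ on $X$ and $Y$. Let $\rho(y_1,y_2)$ be the infimum of the diameters of paths in $Y$ from $y_1$ to $y_2$. Then $\rho\ge d$, and $\rho$ is a compatible metric by local path connectedness.

Every open cover of an ultrametric space is refined by a partition into clopen sets. So there are partitions $\E_0=\{B\},\E_1,\dots$ of $B$ into nonempty relatively clopen sets, each refining the previous one, such that members of $\E_n$ have diameter less than $2^{-n}$ for $n\ge1$. Each $\E_n$ is a discrete family of closed subsets of $X$. We treat members of different partitions as different objects. For $E\in\E_n$, $n\geq1$, let $E^-$ be the member of $\E_{n-1}$ containing $E$.

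For $E\in\E_0$ put $N_E=V$ and $y_E=y$. For $n\ge1$ and $E\in\E_n$ choose recursively:
\begin{itemize}
\item a point $y_E\in g(E)$ and a path $\alpha_E:I\to Y$ from $y_{E^-}$ to $y_E$ of diameter less than $\rho(y_{E^-},y_E)+2^{-n}$;
\item an open set $O_E\supseteq E$ inside the $2^{-n}$-neighborhood of $E$, such that $\cl{O_E}\subseteq N_{E^-}$ and $\{O_E;\,E\in\E_n\}$ is discrete;
\item a map $u_E\in\LC(X,I)$ that equals $0$ outside $O_E$ and $1$ on an open set $N_E\supseteq E$.
\end{itemize}
To obtain $u_E$, compose a Urysohn function with the Cantor function. The result is in $\LC(X,I)$, because the Urysohn function sends each connected open set to a point or to a nondegenerate interval.

Let $G_0$ be constantly $y$. Let $G_n=\alpha_E\circ u_E$ on $O_E$ for $E\in\E_n$, and $G_n=G_{n-1}$ elsewhere. By induction, $G_n$ equals $y_E$ on $N_E$, both formulas give $y_{E^-}$ on $\partial O_E$, and so $G_n$ is continuous and belongs to $\LC(X,Y)$. Each point outside $B$ has a neighborhood on which the sequence $(G_n)$ is eventually constant. Put $G=\lim G_n$ outside $B$ and $G=g$ on $B$. Since $B$ is nowhere dense, only continuity at a point $b\in B$ remains to be checked.

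Let $b\in E\in\E_n$, $n\ge1$, and $x\in N_E$. The sets $O_{E'}$ of any one level are disjoint, so $G(x)$ lies either in $g(E)$ or on a path $\alpha_{E'}$, where $E'\subseteq E$ belongs to a later partition. Both ends of such a path lie in $g(E)$. Therefore
\[
d(G(x),g(b))\le 2\diam_\rho g(E)+2^{-n},
\]
and the right side tends to $0$ as $n\to\infty$.
\end{proof}

\section{Chaos on locally connected spaces}

\begin{lemma}\label{l:main}
Let $X$ be of type (I), (II) or (III), let $d$ be a compatible metric, and let $r_1,r_2,\dots>0$. There is a map $f:X\to X$ such that, for all $x\in X$ and $k\ge1$, the ball $B(x,r_k)$ is mapped onto $X$ by $f^k$ and contains a periodic point of least period $k$.
\end{lemma}

\begin{proof}
For types (I) and (III) we may assume that $d$ is complete, since adding a complete metric to $d$ only shrinks the balls; put $K_k=\emptyset$ in these cases. For type (II) write $X=\bigcup_{k\ge1}K_k$ with each $K_k$ compact, hence nowhere dense.

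Let $\U_0=\{X\}$ and $Y_X=X$. For $k\ge1$ let $\U_k$ be a locally finite cover by nonempty open sets such that the closure of each $U\in\U_k$ lies in a connected open set $Y_U$ with $\diam Y_U<\min\{r_k,2^{-k}\}$. Again, members of different covers are treated as different objects.

We construct maps $f_k\in\LC(X)$ and closed nowhere dense sets $A_k$, $k\ge0$, so that the partial maps $h_k=f_k|_{A_k}$ satisfy:
\begin{enumerate}[noitemsep]
\item\label{a1} $h_k$ extends $h_{k-1}$ and $K_k\subseteq A_k$ for $k\ge1$,
\item\label{a2} $d(f_k(x),f_{k-1}(x))\le2^{1-k}$ for $x\in X$ and $k\ge2$,
\item\label{a3} $h_k^k(U)=X$ for $U\in\U_k$,
\item\label{a4} for $k\ge1$, each $U\in\U_k$ contains a point of least period $k$ for $h_k$.
\end{enumerate}
Start with a constant $f_0$ and $A_0=\emptyset$. Suppose that $f_{k-1}$ and $A_{k-1}$ are given. Let $\Omega$ be a dense open set that misses $A_{k-1}$ and on which $f_{k-1}$ is locally constant.

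Choose distinct points $x_U\in U\cap\Omega$, $U\in\U_k$, along a well-ordering of $\U_k$. This is possible because $U\cap\Omega$ has a nonempty open subset meeting only finitely many members of $\U_k$; that subset is infinite and contains only finitely many earlier points. The singletons $\{x_U\}$ form a discrete family. Hence there is a discrete family of open sets $V_U$ such that $x_U\in V_U\subseteq U\cap\Omega$ and $f_{k-1}$ has a constant value $y_U$ on $\cl{V_U}$.

Fix $U\in\U_k$ and take $U^-\in\U_{k-1}$ containing $y_U$. By condition \ref{a3} there is $x_U'\in U^-$ with $h_{k-1}^{k-1}(x'_U)=x_U$. Lemma \ref{l:P} provides a closed nowhere dense copy $B_U\subseteq V_U\setminus\{x_U\}$ of $P$ and a map of $B_U$ onto $\cl{U^-}$. Applying Lemma \ref{l:ext} to $B_U\cup\{x_U\}$, we obtain $G_U\in\LC(X,Y_{U^-})$ with
\[
G_U(B_U)=\cl{U^-},\qquad G_U(x_U)=x_U',\qquad G_U=y_U\ \text{ outside }V_U.
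\]
Let $f_k=G_U$ on each $V_U$ and $f_k=f_{k-1}$ elsewhere, and put
\[
A_k=A_{k-1}\cup K_k\cup\bigcup_{U\in\U_k}\bigl(B_U\cup\{x_U\}\bigr).
\]
As the family $\{V_U\}$ is discrete, $f_k\in\LC(X)$ and $A_k$ is closed and nowhere dense.

Condition \ref{a1} holds since $V_U\cap A_{k-1}=\emptyset$. Condition \ref{a2} holds since both maps send $V_U$ into $Y_{U^-}$. Condition \ref{a3} follows from $h_k(U)\supseteq U^-$. Finally, $h_k^k(x_U)=h_{k-1}^{k-1}(x_U')=x_U$. The intermediate points of this orbit lie in $A_{k-1}$ and thus differ from $x_U$, which gives condition \ref{a4}.

The sequence $(f_k(x))$ converges for every $x$. For types (I) and (III) this follows from completeness, and for type (II) the sequence is eventually constant by condition \ref{a1}. By condition \ref{a2} the convergence is uniform, so the limit $f$ is continuous. It extends every $h_k$. Since $B(x,r_k)$ contains each member of $\U_k$ that contains $x$, conditions \ref{a3} and \ref{a4} finish the proof.
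\end{proof}

\begin{theorem}\label{t:lc}
Under the hypotheses of Theorem \ref{A}, conditions (i)--(iv) are equivalent. When they hold, the map can be chosen as in Lemma \ref{l:main}.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Assume (iii). If some compact set has nonempty interior, then $X$ is its continuous image and is compact. Also, continuous images do not have larger density, so $X$ is weight homogeneous. This proves (iv). If (iv) holds, then $X$ is of type (I), (II) or (III), and Lemma \ref{l:main} with $r_k=1/k$ gives (i).
\end{proof}

To see that some hypothesis such as completeness or $\sigma$-compactness is needed, glue $\ell_2$ at one point to a copy of its subspace of finitely supported sequences. The result is connected, locally path connected and satisfies (iv). It is not $\sigma$-compact but has a nonempty $\sigma$-compact open subset, so it is not magnifiable.

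\section{Noncompact path connected spaces admit mixing maps}

\begin{theorem}\label{t:mix}
If $X$ is path connected, separable and not compact, then $X$ admits a mixing map with dense periodic points.
\end{theorem}

\begin{proof}
Let $A_1=\{a_0,a_1,\dots\}$ be a closed discrete set of distinct points, and let $t_n=1-2^{-n}$. By concatenating arcs we get a map $\gamma:[0,1)\to X$ that has dense image, is constant on no nondegenerate interval, and satisfies $\gamma(t_n)=a_n$. By Tietze's theorem there is a map $\psi_1:X\to[0,1)$ with $\psi_1(a_0)=0$ and $\psi_1(a_n)=t_{n+1}$ for $n\ge1$.

Let $\J_k$ be the finite family of intervals $[i2^{-k},(i+1)2^{-k}]$, $i$ an integer, that lie in $[0,1)$. Thus $\J_1=\{[0,t_1]\}$. We construct maps $\psi_k:X\to[0,1)$ and sets $A_{k+1}\supseteq A_k$, with $A_{k+1}\setminus A_k$ finite, such that:
\begin{enumerate}[noitemsep]
\item $\psi_{k+1}=\psi_k$ on $A_k$,
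\item\label{b2} $\max\{0,\psi_k-2^{1-k}\}\le\psi_{k+1}\le\min\bigl\{\psi_k+2^{1-k},\,\max\{\psi_k,1/2\}\bigr\}$,
\item for each $J\in\J_{k+1}$, the set $\psi_{k+1}(\gamma(J)\cap A_{k+1})$ contains both endpoints of some $J^-\in\J_k$.
\end{enumerate}
Suppose that $\psi_k$ and $A_k$ are given. The sets $\gamma(J)$, $J\in\J_{k+1}$, are uncountable. So we can choose points $x_J,y_J\in\gamma(J)\setminus A_k$, all distinct, with $0\le\psi_k(y_J)-\psi_k(x_J)<2^{-k}$. Add them to $A_k$ to form $A_{k+1}$. Let $J^-=[a,b]$ be the rightmost member of $\J_k$ with $b\le\max\{\psi_k(x_J),2^{-k}\}$. The values $\psi_{k+1}(x_J)=a$ and $\psi_{k+1}(y_J)=b$ respect the bounds in condition \ref{b2}, as does $\psi_k|_{A_k}$. Tietze's theorem now yields $\psi_{k+1}$.

The maps $\psi_k$ converge uniformly to a map $\psi$ with $0\le\psi\le\max\{\psi_1,1/2\}<1$. Put $g=\psi\circ\gamma$ and $f=\gamma\circ\psi$, so that $f\circ\gamma=\gamma\circ g$. By the intermediate value theorem, $g(J)\supseteq J^-$ for $J\in\J_{k+1}$, and $g([0,t_n])\supseteq[0,t_{n+1}]$ for $n\ge1$. Hence $g^{k+n-2}(J)\supseteq[0,t_n]$ for all $J\in\J_k$ and $n\ge1$.

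Let $U,V\subseteq X$ be nonempty and open. Take $J\in\bigcup_k\J_k$ with $\gamma(J)\subseteq U$, and $t$ with $\gamma(t)\in V$. For all large $n$ we have $g^n(J)\supseteq J\cup\{t\}$. Thus $f^n(U)$ meets $V$. Moreover, $g^n$ has a fixed point in $J$, and $\gamma$ takes it to a periodic point of $f$ in $U$.
\end{proof}

\begin{corollary}
A space satisfying the hypotheses of Theorem \ref{A} admits a mixing Devaney chaotic map if and only if it is weight homogeneous.
\end{corollary}

\begin{proof}
If $f$ is transitive and $U$ is nonempty and open, then $\bigcup_nf^n(U)$ is dense. So $X$ and $U$ have the same density. Conversely, let $X$ be weight homogeneous. If it is separable and not compact, use Theorem \ref{t:mix}. Otherwise it is compact or nowhere locally compact, and Theorem \ref{t:lc} applies.
\end{proof}

\section{Chaos on images of the Cantor fan}\label{s:fan}

A \emph{sweep} of a continuum $X$ is a surjective map $\pi:C\times I\to X$ that is constant on $C\times\{0\}$. In other words, it is a map of the Cantor fan onto $X$. We take the existence of a sweep as the definition of uniform pathwise connectedness. A sweep is \emph{thick} if there is a family $\V$ of open subsets of $X$ such that
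\begin{enumerate}[noitemsep,label=(T\arabic*)]
\item $\pi^{-1}(\bigcup\V)$ is dense in $C\times I$,
\item $\pi$ sends no nonempty open set into a continuum that lies in a member of $\V$.
\end{enumerate}

\begin{lemma}\label{l:kappa}
For a thick sweep $\pi$ of $X$ there are an open set $W\subseteq X$ and a map $\kappa:W\to C$ such that $\pi^{-1}(W)$ is dense and $\kappa\circ\pi$ is constant on no nonempty open subset of $\pi^{-1}(W)$.
\end{lemma}

\begin{proof}
Spheres with a common center have disjoint closed preimages under $\pi$, so all but countably many of these preimages are nowhere dense. Hence $\bigcup\V$ is the union of a sequence of open balls $G_j$ with the following properties: the closed ball $N_j$ with the same center and radius lies in a member of $\V$, and $\pi^{-1}(N_j\setminus G_j)$ is nowhere dense.

The space of components of $N_j$ is compact, metrizable and zero-dimensional. So there is a map $\kappa_j:N_j\to C$ whose nonempty fibers are the components of $N_j$. Let $W$ be the union of the disjoint open sets $W_j=G_j\setminus\bigcup_{i<j}N_i$, and let $\kappa=\kappa_j$ on $W_j$.

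Given a nonempty open $O\subseteq C\times I$, take the least $j$ for which $\pi(O)$ meets $G_j$; it exists by (T1). Apart from a nowhere dense subset, $O\cap\pi^{-1}(G_j)$ is mapped into $W_j$. Thus $\pi^{-1}(W)$ is dense. If $\kappa\circ\pi$ were constant on a nonempty open set, then $\pi$ would send a smaller nonempty open set into a component of some $N_j$, contrary to (T2).
\end{proof}

With $W$ and $\kappa$ as above, call a closed set $E\subseteq C$ \emph{thin} if $(\kappa\circ\pi)^{-1}(E)$ is nowhere dense. Closed subsets and finite unions of thin sets are thin.

\begin{lemma}\label{l:thin}
Let $E$ be thin and let $D\subseteq C\times I$ have nonempty interior. Then $\pi(D)\cap W$ contains a Cantor set $B$ such that $\kappa|_B$ is injective, and $\kappa(B)$ is thin and disjoint from $E$.
\end{lemma}

\begin{proof}
Take a nonempty open $O\subseteq D\cap\pi^{-1}(W)$ with $\kappa(\pi(O))\cap E=\emptyset$. Each nonempty open subset of $O$ contains two arbitrarily small closed balls with disjoint images under $\kappa\circ\pi$. Repeating this choice, we get a Cantor set in $O$ on which $\kappa\circ\pi$ is injective. Its image under $\pi$ is a Cantor set on which $\kappa$ is injective.

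This image contains uncountably many disjoint Cantor sets $B$. The corresponding sets $(\kappa\circ\pi)^{-1}(\kappa(B))$ are disjoint and relatively closed in the open set $\pi^{-1}(W)$. So one of them is nowhere dense.
\end{proof}

We say that $X$ \emph{contains a free Cantor fan} if some map $p:C\times I\to X$, constant on $C\times\{0\}$, takes $C\times(0,1)$ homeomorphically onto an open subset of $X$.

\begin{theorem}\label{t:thick}
A continuum with a thick sweep admits an exact Devaney chaotic map. Conversely, a continuum that contains a free Cantor fan and admits an exact map has a thick sweep.
\end{theorem}

\begin{proof}
Let $\pi$ be a thick sweep of $X$ with $\pi(C\times\{0\})=\{v\}$, and take $W,\kappa$ from Lemma \ref{l:kappa}. Let $\D_k$ be the finite cover of $C\times I$ by products of a cylinder given by the first $k$ coordinates and a closed dyadic interval of length $2^{-k}$. Thus $\D_0=\{C\times I\}$.

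We construct maps $\tau_k:C\to C$, maps $s_k:X\to I$ vanishing outside $W$, and compact sets $A_k\subseteq W$ with $\kappa(A_k)$ thin. Writing
\[
\psi_k(x)=\bigl(\tau_k(\kappa(x)),s_k(x)\bigr)\quad(x\in W),\qquad h_k=\pi\circ\psi_k|_{A_k},
\]
we require:
\begin{enumerate}[noitemsep]
\item\label{c1} $A_{k-1}\subseteq A_k$ and $\psi_k=\psi_{k-1}$ on $A_{k-1}$ for $k\ge1$,
\item\label{c2} for $k\ge1$, the maps $\tau_k$ and $\tau_{k-1}$ have the same first $k-1$ coordinates, and $|s_k-s_{k-1}|\le2^{1-k}$,
\item\label{c3} $h_k^k(\pi(D))=X$ for $D\in\D_k$,
\item\label{c4} for $k\ge1$ and $D\in\D_k$, the set $\pi(D)$ contains a periodic point of $h_k$.
\end{enumerate}
Start with $\tau_0=\mathrm{id}_C$, $s_0=0$ and $A_0=\emptyset$, and suppose that step $k-1$ is done.

Apply Lemma \ref{l:thin} to the sets $D\in\D_k$ one after another. We obtain Cantor sets $B_D\subseteq\pi(D)\cap W$ on which $\kappa$ is injective, such that the sets $\kappa(B_D)$ are thin, pairwise disjoint and disjoint from $\kappa(A_{k-1})$. The family $\D_{k-1}$ is a finite closed cover. So, after replacing $B_D$ by a nonempty relatively clopen subset, we have $\psi_{k-1}(B_D)\subseteq D^-$ for some $D^-\in\D_{k-1}$.

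Pick $x_D\in B_D$. By condition \ref{c3} there is $z_D\in D^-$ with $h_{k-1}^{k-1}(\pi(z_D))=x_D$. Choose a surjective map $g_D=(g_D',g_D''):B_D\to D^-$ with $g_D(x_D)=z_D$, and put $A_k=A_{k-1}\cup\bigcup_DB_D$.

On the closed set $\kappa(A_k)$, define $\tau_k=\tau_{k-1}$ on $\kappa(A_{k-1})$ and $\tau_k=g_D'\circ(\kappa|_{B_D})^{-1}$ on $\kappa(B_D)$. Both $g_D$ and $\psi_{k-1}$ send $B_D$ into $D^-$, so the first $k-1$ coordinates of this map agree with those of $\tau_{k-1}$. Extend them over $C$ by those of $\tau_{k-1}$. Each remaining coordinate is a $\{0,1\}$-valued map on a closed subset of $C$, and we extend it continuously in any way.

Define $s_k=s_{k-1}$ on $A_{k-1}\cup(X\setminus W)$ and $s_k=g_D''$ on $B_D$. These values are within $2^{1-k}$ of $s_{k-1}$, and Tietze's theorem gives an extension $s_k:X\to I$ with the same bound. Conditions \ref{c1} and \ref{c2} now hold. Since $\psi_k=g_D$ on $B_D$, we have $h_k(\pi(D))\supseteq\pi(D^-)$ and $h_k^k(x_D)=x_D$. This gives conditions \ref{c3} and \ref{c4}.

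By condition \ref{c2}, the maps $\tau_k$ and $s_k$ converge uniformly to maps $\tau$ and $s$. Put
\[
f(x)=\begin{cases}\pi\bigl(\tau(\kappa(x)),s(x)\bigr)&\text{if }x\in W,\\ v&\text{otherwise.}\end{cases}
\]
This map is continuous, because $s$ vanishes outside $W$ and $\pi(c,t)\to v$ uniformly in $c$ as $t\to0$. It extends every $h_k$. Each nonempty open subset of $X$ contains $\pi(D)$ for some $D\in\D_k$ with $k\geq1$. So $f$ is exact and has dense periodic points.

For the converse, let $p$ be as in the definition of a free Cantor fan, let $S=p(C\times(0,1))$, and let $f$ be exact. Choose $n$ with $f^n(S)=X$. Then $\pi=f^n\circ p$ is a sweep. Let $\V=\{f^{-m}(S);\,m\ge0\}$, and let $O\subseteq C\times I$ be nonempty and open. As $p(O)$ has nonempty interior, $f^m(\pi(O))=X$ for large $m$, which gives (T1). If $\pi(O)$ lay in a subcontinuum of $f^{-m}(S)$, then $f^{m+n}(p(O))$ would lie in a subcontinuum of $S$, that is, in an arc or a point. This contradicts \eqref{e:arc}, since the open set $S$ is not locally connected. Thus (T2) holds.
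\end{proof}

Recall that a compact space is \emph{connected im kleinen} at a point if that point has arbitrarily small neighborhoods that are continua.

\begin{proposition}\label{p:ex}
A nondegenerate continuum $X$ has a thick sweep in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $X$ is uniformly pathwise connected, and some point $v$ belongs to every subcontinuum with nonempty interior.
\item $X$ is the cone or the suspension over a nonempty compact space $K$ whose points of connectedness im kleinen form a nowhere dense set. For instance, $K$ may be any nondegenerate indecomposable continuum.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Call two points of $X\setminus\{v\}$ equivalent if they lie in a continuum that misses $v$. The class of $x$ is the union of its components in the sets $X\setminus B(v,1/n)$. These components are nowhere dense by hypothesis, so each class is meager.

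Let $\pi_0$ be a sweep. After prefixing a path, we may assume that $\pi_0(C\times\{0\})=\{v\}$. For $x\ne v$ choose $(c,t)$ with $\pi_0(c,t)=x$, and let $t_0<t$ be the last time before $t$ with $\pi_0(c,t_0)=v$. Put
\[
\gamma_x(u)=\pi_0\bigl(c,t_0+u(t-t_0)\bigr),\qquad u\in I.
\]
These paths are equicontinuous, $\gamma_x$ runs from $v$ to $x$, and $\gamma_x((0,1])$ lies in the class of $x$.

Consider the separable space of all paths in $X$ with the uniform metric. Call an open subset $G$ \emph{poor} if $\{x;\,\gamma_x\in G\}$ meets only countably many classes. The union $N$ of all poor sets is poor by the Lindel\"of property. The set $\Gamma=\cl{\{\gamma_x;\,x\ne v\}}\setminus N$ is compact by the Arzel\`a--Ascoli theorem. It contains $\gamma_x$ for all $x\ne v$ outside countably many classes. Hence $\{\gamma(1);\,\gamma\in\Gamma\}$ is closed and comeager, so it equals $X$. An open set that meets $\Gamma$ is not poor, and therefore contains paths $\gamma_x,\gamma_y\in\Gamma$ with $x,y$ inequivalent.

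Take $q:C\to\Gamma$ from Lemma \ref{l:semiopen} and put $\pi(c,t)=q(c)(t)$. This is a sweep, and the image of each nonempty open set contains two inequivalent points of $X\setminus\{v\}$. So (T1) and (T2) hold with $\V=\{X\setminus\{v\}\}$.

(b) Let $\mathcal G$ be the family of open subsets of $K$ that contain no continuum with nonempty interior. Let $H_n$ be the union of the interiors of all subcontinua of $K$ of diameter less than $1/n$. By hypothesis $\bigcap_nH_n$ is nowhere dense. By Baire's theorem, each nonempty open set therefore contains, for some $n$, a nonempty open set of diameter less than $1/n$ that misses $H_n$. Such a set belongs to $\mathcal G$, so $\bigcup\mathcal G$ is dense.

Regard $X$ as a quotient of $K\times I$ in which $K\times\{0\}$ is a point. Take $q:C\to K$ from Lemma \ref{l:semiopen}, let $\pi(c,t)$ be the class of $(q(c),t)$, and let $\V=\{G\times(0,1);\,G\in\mathcal G\}$. The image of a nonempty open set has nonempty interior in $K\times(0,1)$. This gives (T1), and projecting to $K$ gives (T2).
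\end{proof}

A \emph{fan} is an arcwise connected, hereditarily unicoherent continuum with exactly one ramification point, called its top. A \emph{free arc} is an arc that becomes open when its endpoints are removed.

\begin{corollary}\label{c:fan}
For a uniformly pathwise connected fan $X$, the following are equivalent: $X$ admits an exact Devaney chaotic map; $X$ admits an exact map; $X$ is locally connected or has no free arc.
\end{corollary}

\begin{proof}
If $X$ has an exact map and a free arc, then it is locally connected by \eqref{e:arc}. If $X$ is locally connected, Theorem \ref{t:lc} applies. Suppose that $X$ has no free arc. A subcontinuum missing the top is a dendroid without ramification points, hence an arc or a point. It has empty interior, since otherwise it would contain a free arc. Now use Proposition \ref{p:ex}(a) and Theorem \ref{t:thick}.
\end{proof}

\section{Admitting an exact map is not a Borel property}

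In this section $C$ is the ternary Cantor set in $I$, and $C_0$ is a fixed Cantor set that is nowhere dense in $C$. For a nonempty compact $K\subseteq C_0$ put $\delta(c)=\dist(c,K)$, and define $p_+,p_-:C\times I\to\R^3$ by
\begin{align*}
p_+(c,t)&=\bigl(t,\ ct(1-t+\delta(c)),\ t\delta(c)\bigr),\\
p_-(c,t)&=\bigl(1-t,\ ct(1-t+\delta(c)),\ -t\delta(c)\bigr).
\end{align*}
Let $F_\pm=p_\pm(C\times I)$ and $X_K=F_+\cup F_-$. The map $K\mapsto X_K$ is continuous in the Hausdorff metric.

Geometrically, $X_K$ consists of two Cantor fans with tops $v_+=(0,0,0)$ and $v_-=(1,0,0)$, whose legs indexed by $K$ are glued with opposite orientations. Indeed, for $c\in K$ we have $p_+(c,t)=p_-(c,1-t)$, and these points form an arc $L_c$ from $v_+$ to $v_-$.

Let $O_\pm=\{x\in X_K;\,\pm x_3>0\}$, so that $F_\pm=X_K\setminus O_\mp$. On $W=X_K\setminus\{v_+,v_-\}$ the map
\[
\kappa(x)=\frac{x_2}{x_1(1-x_1)+|x_3|}
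\]
is well defined and continuous, and $\kappa(p_\pm(c,t))=c$. Hence $p_\pm$ is injective on $p_\pm^{-1}(W)$, and it takes $(C\setminus K)\times(0,1]$ homeomorphically onto $O_\pm$. It follows that $X_K$ is one-dimensional (by the countable sum theorem) and not locally connected. It also follows that the images under $p_\pm$ of nonempty open sets have nonempty interior.

\begin{lemma}\label{l:XK}
The continuum $X_K$ is uniformly pathwise connected and magnifiable. If $K$ is uncountable, then $X_K$ admits an exact Devaney chaotic map. If $K$ is countable, then $X_K$ admits no exact map.
\end{lemma}

\begin{proof}
Take a map $e:C\to K$, injective if $K$ is uncountable. Identifying $\{+,-\}\times C$ with $C$, define a sweep by $\pi(+,c,t)=p_+(c,t)$ and
\[
\pi(-,c,t)=\begin{cases}p_+(e(c),2t)&\text{if }t\le1/2,\\ p_-(c,2t-1)&\text{if }t\ge1/2.\end{cases}
\]

A nonempty open subset of $X_K$ contains a set $p_\pm(C'\times[a,b])$, where $C'\subseteq C\setminus K$ is nonempty and clopen in $C$, and $0<a<b<1$. Map this set onto $C\times I$ so that $p_\pm(C'\times\{a,b\})$ goes into $C\times\{0\}$. Then compose with $\pi$, and send the rest of $X_K$ to $v_+$. This shows that $X_K$ is magnifiable.

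If $e$ is injective, then $\kappa\circ\pi$ is constant on no nonempty open subset of the dense set $\pi^{-1}(W)$. Since $\kappa$ is constant on each continuum in $W$, the sweep is thick with $\V=\{W\}$, and Theorem \ref{t:thick} applies.

\begin{claim*}
Every path $\alpha$ in $X_K$ from $O_+$ to $O_-$ maps some nondegenerate interval into an arc $L_c$ with $c\in K$.
\end{claim*}

\begin{proofofclaim}
While $\alpha$ stays in $W$, the value of $\kappa\circ\alpha$ is constant. For $c\notin K$, the fiber $\kappa^{-1}(c)$ has the two components $p_\pm(\{c\}\times(0,1])\subseteq O_\pm$, and their closures add only $v_+$ and $v_-$, respectively. So $\alpha$ leaves $O_+$ for the first time at $v_+$ and enters $O_-$ for the last time at $v_-$. Hence there is an interval whose ends are mapped to $v_+$ and $v_-$ and whose interior is mapped into $W$. The constant value $c$ of $\kappa\circ\alpha$ on this interior must belong to $K$, and the interval is mapped into $L_c$.
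\end{proofofclaim}

Now let $K$ be countable, and suppose that $f:X_K\to X_K$ is exact.

\begin{claim*}
Each of the sets $f(F_+)$ and $f(F_-)$ is contained in $F_+$ or in $F_-$.
\end{claim*}

\begin{proofofclaim}
Let $\varphi$ be $f\circ p_+$ or $f\circ p_-$, and suppose that its image meets both $O_+$ and $O_-$. Then there are nonempty clopen sets $C_+,C_-\subseteq C$ such that the path $\varphi(c,\cdot)$ meets $O_\pm$ for all $c\in C_\pm$. Let $M$ be the union of the countably many closed sets
\[
M_{J,k}=\{c\in C;\,\varphi(\{c\}\times J)\subseteq L_k\},
\]
where $k\in K$ and $J\subseteq I$ is a nondegenerate closed interval with rational ends.

All paths $\varphi(c,\cdot)$ start at the same point. By the first claim, whenever $c_+\in C_+$ and $c_-\in C_-$, at least one of these two points lies in $M$. Thus $M$ contains $C_+$ or $C_-$. By Baire's theorem some $M_{J,k}$ has nonempty interior, and then $f$ sends a nonempty open set into the arc $L_k$. This contradicts \eqref{e:arc}.
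\end{proofofclaim}

By the second claim, $f^n(F_+)\ne X_K$ for every $n$. As $F_+$ has nonempty interior, $f$ is not exact, a contradiction.
\end{proof}

\begin{theorem}\label{t:borel}
In the hyperspace of subcontinua of $\R^3$, the continua admitting an exact map form a complete analytic set, and so do those admitting an exact Devaney chaotic map. No Borel set agrees with either of these sets on all the continua $X_K$.
\end{theorem}

\begin{proof}
Each self-map of a continuum $X\subseteq\R^3$ extends to a self-map $F$ of $\R^3$, and the latter maps form a Polish space in the compact-open topology. For a fixed open ball $B$ and a fixed $n$, each of the conditions
\[
F(X)=X,\qquad X\subseteq F^n(\cl B\cap X),\qquad F^n\text{ has a fixed point in }\cl B\cap X
\]
defines a closed set of pairs $(X,F)$. Exactness of $F|_X$ and density of its periodic points are expressed from these conditions by quantifying over $n$ and over the rational balls that meet $X$. So both sets in the statement are projections of Borel sets, and hence analytic.

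By a theorem of Hurewicz \cite[Theorem 27.5]{Ke}, the uncountable compact subsets of $C_0$ form a complete analytic set, which in particular is not Borel. By Lemma \ref{l:XK}, this set is the preimage of each of our two sets under the continuous map $K\mapsto X_K$. Both assertions follow.
\end{proof}

\end{document}
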